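\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathtools}
\usepackage[margin=24truemm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Main Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mes}{\mathcal{E}}
\newcommand{\mesadm}{\mathcal{E}^{\mathrm{adm}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ha}{\mathfrak{H}^{\geq2}}
\newcommand{\hadm}{\mathfrak{H}^{\mathrm{adm}}}
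\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[A reciprocity law for multiple Eisenstein series]{A reciprocity law for multiple Eisenstein series and iterated quantum modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the imaginary parts of the Fourier coefficients of an absolutely convergent multiple Eisenstein series of even weight $k$ satisfy a linear relation for every cusp form of weight $k$. This evaluates twisted triple convolutions of divisor sums in closed form. We then show that cusp forms are the only obstruction to solving the transformation law of multiple Eisenstein series. The solutions form an $\sltwo$-algebra, whose dimension we determine in every weight. They are spanned by multiple Eisenstein series exactly in the weights $k\leq11$ and $k=13$. The proofs rest on an absolutely convergent expansion of these series as functions of the lattice order.
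\end{abstract}

\maketitle

\section{Introduction}

In this paper, we prove a reciprocity law between multiple Eisenstein series of arbitrary depth and cusp forms, and we determine all holomorphic functions which transform under the modular group in the way these series do.

For $k_1,\dots,k_r\geq2$ and $\tau\in\HH$, Gangl, Kaneko and Zagier \cite{GKZ} defined the \emph{multiple Eisenstein series}
\begin{equation}\label{eq:mes}
G_{k_1,\dots,k_r}(\tau)=\sum_{\lambda_1\succ\cdots\succ\lambda_r\succ0}\frac{1}{\lambda_1^{k_1}\cdots\lambda_r^{k_r}}\,.
\end{equation}
The $\lambda_i$ run through $\Lambda_\tau=\ZZ\tau+\ZZ$, ordered first by imaginary and then by real part, and Eisenstein summation is used if $k_1=2$. This is a power series in $q=e^{2\pi i\tau}$ whose constant term is the multiple zeta value $\zeta(k_1,\dots,k_r)$. Let $\mes_k$ be the $\QQ$-span of the series of weight $k_1+\cdots+k_r=k$, and let $\mes_k^\CC$ be their complex span. Those with $k_1\geq3$ converge absolutely and span a subspace $\mesadm_k\subset\mes_k$. We write $M_k$ and $S_k$ for the modular forms and the cusp forms of weight $k$ for $\Gamma=\SL_2(\ZZ)$.

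Bachmann and Kanno \cite{BKa} showed that $\mes=\sum_k\mes_k$ is graded by weight, that $\mes\otimes\CC\cong\mes^\CC$, and that $\mes$ is an $\sltwo$-algebra. The three derivations are the weight operator $W$, the derivative $D=2\pi i\frac{d}{d\tau}$, and an operator $\delta$ which vanishes on $\mesadm$ and sends $G_2$ to $-\frac12$. They also identified $\mes$ with the associated graded of Okounkov's algebra $\mathsf{qMZV}$ of $q$-analogues of multiple zeta values. His conjecture in \cite{O} therefore reads
\begin{equation}\label{eq:okounkov}
\sum_{k\geq0}\dim_\QQ\mes_k\,X^k\overset{?}{=}\frac{1}{1-X^2-X^3-X^4-X^5+X^8+X^9+X^{10}+X^{11}+X^{12}}\,.
\end{equation}
The shape of this series suggests that cusp forms constrain multiple Eisenstein series of every depth (see \cite{BKM}). In depth two such a connection is known through period polynomials \cite{GKZ,BB}. Our first result gives a constraint in every depth, directly on the Fourier coefficients.

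\begin{mainthm}\label{thm:A}
\begin{enumerate}[(i)]
\item Let $k$ be even, $\sum a_nq^n\in\mesadm_k$ and $\sum b_nq^n\in S_k$. Then
\[
\sum_{n\geq1}\frac{\Im(a_n)\,b_n}{n^s}
\]
continues holomorphically to $\Re(s)>k-\frac32$ and vanishes at $s=k-1$.
\item Let $a\geq3$ be odd and let $f=\sum b_nq^n\in S_{4a}$ be a normalized Hecke eigenform. Then
\[
\sum_{l,m,n\geq1}\frac{\sigma_{a-1}(l)\,\sigma_{a-1}(m)\,\sigma_{a-1}(n)\,b_{l+m+n}}{(l+m+n)^s}
\]
continues holomorphically to $\Re(s)>4a-\frac32$, and its value at $s=4a-1$ is
\[
\frac{(a-1)!^2\,\zeta(a)^2}{(2\pi)^{2a}\,\zeta(3a)}\,L(f,3a)\,L(f,4a-1)\,.
\]
\end{enumerate}
\end{mainthm}

For $a=3$ and $f=\Delta$, the value in (ii) is $\zeta(3)^2L(\Delta,9)L(\Delta,11)/(16\pi^6\zeta(9))$. Notice that $\sum\sigma_{a-1}(n)q^n$ is not modular for odd $a$, so the classical Rankin--Selberg method does not apply to its cube. Identities of a different shape between cusp forms and convolutions of two such divisor sums were found by Fedosova, Klinger-Logan and Radchenko \cite{FKR}.

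The reason behind Main Theorem~\ref{thm:A} is a transformation law. For $F=\sum a_nq^n\in\mes_k$ put $F^\flat=(-1)^k\sum\overline{a_n}q^n$. We will see that $F-F^\flat$ is a combination of multiple Eisenstein series of weight at most $k-3$, and that for $F\in\mesadm_k$
\begin{equation}\label{eq:S-law}
\tau^{-k}F(-1/\tau)=F(\tau)-\sum_{\substack{c\geq0,\ d>0\\ \gcd(c,d)=1}}\frac{(F-F^\flat)(\gamma_{c,d}\,\tau)}{(c\tau+d)^k}\,,
\end{equation}
where $\gamma_{c,d}\in\Gamma$ has bottom row $(c,d)$. For general $F\in\mes_k$ there is one more term, an integral of $\delta F$. For $F=G_k$ with $k$ odd, the sum in \eqref{eq:S-law} is essentially the period function studied by Lewis and Zagier \cite{LZ} and by Bettin and Conrey \cite{BC}, which makes $G_k$ a quantum modular form. In higher depth, the closest earlier result known to us is the limit formula of \cite{BKa} along one sequence of matrices. The reflection $F^\flat$ appears in Yu's work on modularity criteria \cite{Yu}; see also Kina \cite{Ki}.

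The failure of modularity is thus governed by functions of the same kind and of lower weight. We turn this property into a recursive definition of spaces $\cQ_k$ of holomorphic functions on $\HH$, which we call \emph{iterated quantum modular forms} (Definition~\ref{dfn:Q}). The definition does not refer to the series \eqref{eq:mes}. Our second result says that the lower weight terms can be prescribed freely, subject to one condition for each cusp form.

\begin{mainthm}\label{thm:B}
\begin{enumerate}[(i)]
\item The sum $\cQ=\sum_k\cQ_k$ is direct. It is an $\sltwo$-algebra and contains $\mes^\CC$ as an $\sltwo$-subalgebra.
\item For every $k\geq0$ there is an exact sequence
\[
0\longrightarrow M_k\longrightarrow\cQ_k\xrightarrow{\ \partial\ }\cQ_{k-2}\oplus\bigoplus_{j\geq3\ \mathrm{odd}}\cQ_{k-j}\xrightarrow{\ \Pi\ }S_k\longrightarrow0\,.
\]
In particular,
\[
\sum_{k\geq0}\dim_\CC\cQ_k\,X^k=\frac{1-X^{12}}{1-X^2-X^3-X^4-X^5+X^8+X^9+X^{10}+X^{11}-X^{12}}\,.
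\]
\item We have $\cQ_k=\mes_k^\CC$ if and only if $k\leq11$ or $k=13$.
\end{enumerate}
\end{mainthm}

Part (iii) uses two rank computations from \cite{BK} and \cite{BKM}; the other parts of both theorems use no computation. We do not prove \eqref{eq:okounkov}, and we do not determine all relations among multiple Eisenstein series. Main Theorem~\ref{thm:B} shows that the transformation law accounts for \eqref{eq:okounkov} below the weight of the first cusp form, and that it does not characterize multiple Eisenstein series in general.

The paper is organized as follows. Section~\ref{sec:fourier} describes the reflection $F\mapsto F^\flat$ on words. In Section~\ref{sec:orders}, we let the lattice order rotate, define $\cQ_k$, and state the expansion from which the transformation law follows. Main Theorem~\ref{thm:A} is proved in Section~\ref{sec:reciprocity} and Main Theorem~\ref{thm:B} in Section~\ref{sec:solutions}. The expansion itself is proved in Section~\ref{sec:proof}.

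\section{Fourier expansion and reflection}\label{sec:fourier}

In this section, we express $F-F^\flat$ through series of lower weight. Let $\ha=\QQ\langle z_2,z_3,\dots\rangle$, equipped with the harmonic product, and let $\hadm$ be the subalgebra spanned by the words which do not start with $z_2$. The map $G\colon z_{k_1}\cdots z_{k_r}\mapsto G_{k_1,\dots,k_r}$ is an algebra homomorphism. By \cite[Proposition~2.1 and Lemma~2.2]{BKa},
\begin{equation}\label{eq:poly}
\ha=\hadm[z_2]
\end{equation}
is a polynomial algebra over $\hadm$, and $\delta$ is induced by $\bar\delta=-\frac12\,\partial/\partial z_2$. All linear maps on $\ha$ are extended $\CC$-linearly to $\ha_\CC=\ha\otimes\CC$.

Put $\hat g(1)=1$ and
\[
\hat g(z_{k_1}\cdots z_{k_r})=\sum_{\substack{c_1>\cdots>c_r>0\\ d_1,\dots,d_r>0}}\ \prod_{i=1}^r\frac{(-2\pi i)^{k_i}}{(k_i-1)!}\,d_i^{k_i-1}q^{c_id_i}\,,
\]
and write $\hat g_a=\hat g(z_a)$. By \cite[Lemma~2.4 and Proposition~2.5]{BT} (compare \cite[Section~4.1]{BKa}), the Fourier expansion has the form
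\begin{equation}\label{eq:fourier}
G(w)=\sum_{j\geq0}\hat g(Z_jw)\,.
\end{equation}
Here $Z_j\colon\ha_\CC\to\ha_\CC$ lowers the weight by $j$, and its matrix entries are rational combinations of multiple zeta values of weight $j$. We have $Z_0=\mathrm{id}$ and $Z_1=0$.

For $w\in\ha$ of weight $k$ we set
\[
G^\flat(w)(\tau)=(-1)^k\,\overline{G(w)(-\bar\tau)}\,,\qquad G^\circ=\tfrac12(G+G^\flat)\,.
\]
The map $G^\flat$ is an algebra homomorphism with $G^\flat(z_2)=G_2$. For a word in $\hadm$, the substitution $\lambda\mapsto-\bar\lambda$ shows that $G^\flat(w)$ is the sum \eqref{eq:mes} with the order reversed inside each horizontal row.

\begin{lem}\label{lem:reflection}
There are linear maps $\bar\partial_j\colon\ha_\CC\to\ha_\CC$ for odd $j\geq3$, lowering the weight by $j$, such that
\[
G(w)-G^\flat(w)=\sum_{j\geq3\ \mathrm{odd}}G^\circ(\bar\partial_jw)\,.
\]
Their matrix entries lie in the $\QQ$-algebra of multiple zeta values.
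\end{lem}

\begin{proof}
Let $Z^+$ and $Z^-$ be the sums of the $Z_j$ over even and odd $j$. Multiple zeta values are real, and $\hat g$ sends a word of weight $l$ into $(2\pi i)^l\,\QQ[[q]]$. Hence \eqref{eq:fourier} gives $G^\flat=\hat g\circ(Z^+-Z^-)$, so that $G^\circ=\hat g\circ Z^+$ and $G-G^\flat=2\,\hat g\circ Z^-$. The map $Z^+$ is invertible, because $Z^+-\mathrm{id}$ lowers the weight. We take for $\bar\partial_j$ the homogeneous components of $2(Z^+)^{-1}Z^-$.
\end{proof}

For example, if $a\geq3$ is odd, then $G_a=\hat g_a+\zeta(a)$ and $G_a^\flat=\hat g_a-\zeta(a)$.

\section{Rotating lattice orders and the main expansion}\label{sec:orders}

In this section, we regard a multiple Eisenstein series as a function of a lattice and a direction. Varying the order is the idea of \cite{BKa}, where one sequence of orders is used. Here we use the whole circle of directions.

For a lattice $\Lambda\subset\CC$, let $m(\Lambda)$ be the length of a shortest nonzero vector and $\vol(\Lambda)$ the covolume. Implied constants never depend on the lattice or on the order. A packing argument gives
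\begin{equation}\label{eq:packing}
\vol(\Lambda)\gg m(\Lambda)^2,\qquad\sum_{0\neq\lambda\in\Lambda}|\lambda|^{-j}\ll_j m(\Lambda)^{-j}\quad(j\geq3)\,.
\end{equation}
We call $\alpha\in\RR$ a \emph{lattice direction} if it is an argument of a primitive vector of $\Lambda$, and we denote this vector by $v_\alpha$.

Let $\cF_k$ be the space of functions $\phi(\Lambda,\alpha)$, periodic in $\alpha$ with period $2\pi$, with the following properties.
\begin{enumerate}[(F1)]
\item $\phi(c\Lambda,\alpha+\arg c)=c^{-k}\phi(\Lambda,\alpha)$ for all $c\in\CC^\times$.
\item For each nonzero $(\xi_1,\xi_2)\in\RR^2$, the function $\tau\mapsto\phi(\Lambda_\tau,\arg(\xi_1\tau+\xi_2))$ is holomorphic on $\HH$.
\item $\phi(\Lambda,\alpha)\ll m(\Lambda)^{-k}$.
\item In the variable $\alpha$, the function $\phi$ is left continuous and has right limits $\phi^\flat(\Lambda,\alpha)$.
\end{enumerate}
We put $\phi^\circ=\frac12(\phi+\phi^\flat)$. The cyclic order of the rays through the points $\xi_1\tau+\xi_2$ does not depend on $\tau$. So by Vitali's theorem $\phi^\flat$ and $\phi^\circ$ also satisfy (F1)--(F3). The elements of $\cF_k$ which do not depend on $\alpha$ are exactly the modular forms of weight $k$, viewed as functions of lattices.

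We abbreviate $\phi(\tau)=\phi(\Lambda_\tau,0)$, and likewise for $\phi^\flat$ and $\phi^\circ$. If $v\in\Lambda$ is primitive, then $v^{-1}\Lambda=\Lambda_\tau$ for some $\tau\in\HH$, and (F1) gives
\begin{equation}\label{eq:transport}
\phi(\Lambda,\arg v)=v^{-k}\phi(\tau)\,.
\end{equation}

\begin{lem}\label{lem:independent}
Let $\phi_l\in\cF_l$ for $0\leq l\leq k$. If $\sum_l\phi_l(\tau)$ or $\sum_l\phi_l^\circ(\tau)$ vanishes on $\HH$, then every $\phi_l$ is zero.
\end{lem}

\begin{proof}
We follow the argument for the weight grading in \cite{BKa}. In the first case, \eqref{eq:transport} gives $\sum_lv^{l-k}\phi_l(\Lambda,\arg v)=0$ for all primitive $v$. Let $\arg v$ increase strictly to $\alpha$. Then $|v|\to\infty$, and (F3) and (F4) give $\phi_k(\Lambda,\alpha)=0$. Now use induction on $k$. The second case is the same, since $\phi_k^\circ(\Lambda,\arg v)$ also tends to $\phi_k(\Lambda,\alpha)$.
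\end{proof}

Let $J=\{2\}\cup\{3,5,7,\dots\}$. Take a family $\psi=(\psi_j)_{j\in J}$ with $\psi_j\in\cF_{k-j}$ and $\psi_j=0$ for $j>k$. For each lattice $\Lambda$ we define the periodic measure
\begin{equation}\label{eq:measure}
\mu_\psi=\frac{2\pi i}{\vol(\Lambda)}\,\psi_2(\Lambda,\alpha)\,e^{-2i\alpha}\,d\alpha-\sum_{\alpha}\ \sum_{j\geq3\ \mathrm{odd}}\frac{\psi_j^\circ(\Lambda,\alpha)}{v_\alpha^{\,j}}\,\varepsilon_\alpha
\end{equation}
on $\RR$, where the outer sum is over the lattice directions and $\varepsilon_\alpha$ is the unit mass at $\alpha$.

\begin{dfn}\label{dfn:Q}
Put $\cQ_k=0$ for $k<0$. For $k\geq0$, put $\cD_k=\bigoplus_{j\in J}\cQ_{k-j}$, and let $\cQ_k$ be the space of all $\phi\in\cF_k$ for which there is a $\psi\in\cD_k$ with
\begin{equation}\label{eq:law}
\phi(\Lambda,\beta)-\phi(\Lambda,\alpha)=\mu_\psi\bigl([\alpha,\beta)\bigr)\qquad\text{for all $\Lambda$ and all $\alpha\leq\beta$.}
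\end{equation}
\end{dfn}

The family $\psi$ is unique. Indeed, the density of $\mu_\psi$ determines $\psi_2$ by (F4), and the atoms determine the other $\psi_j$ by Lemma~\ref{lem:independent}. We write $\partial\phi=\psi$ and $\partial_j\phi=\psi_j$. By the same lemma, $\phi\mapsto\phi(\tau)$ embeds $\bigoplus_k\cQ_k$ into the holomorphic functions on $\HH$, and we identify $\cQ_k$ with its image.

A \emph{half-plane cone} $P\subset\CC$ is the union of an open half-plane, bounded by a line through $0$, with one of its two open boundary rays. It defines a total order by $\lambda\succ\lambda'\Leftrightarrow\lambda-\lambda'\in P$. For a word $w\in\hadm$, let $G(w;\Lambda,P)$ be the sum \eqref{eq:mes} over $\Lambda$ with this order. The next theorem is our main analytic tool. Its proof is postponed to Section~\ref{sec:proof}.

\begin{thm}\label{thm:expansion}
Let $w\in\hadm$ be a word of weight $k$. The sum of the absolute values of the terms of $G(w;\Lambda,P)$ is $\ll_w m(\Lambda)^{-k}$. Moreover, there are numbers $c_S(\Lambda)$, indexed by the finite subsets $S\subset\Lambda\setminus\{0\}$, such that $\sum_S|c_S(\Lambda)|\ll_w m(\Lambda)^{-k}$ and
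\[
G(w;\Lambda,P)=\sum_Sc_S(\Lambda)\,\ind_{S\subset P}
\]
for every half-plane cone $P$.
\end{thm}

Let $P_\alpha$ be the half-plane cone of points with argument in $[\alpha,\alpha+\pi)$. Let $G_2^*(\Lambda)$ be the lattice function of weight $2$ attached to the almost holomorphic modular form $G_2(\tau)-\pi/(2\Im\tau)$. We set
\[
\phi_w(\Lambda,\alpha)=G(w;\Lambda,P_\alpha)\quad(w\in\hadm),\qquad\phi_{z_2}(\Lambda,\alpha)=G_2^*(\Lambda)+\frac{\pi\,e^{-2i\alpha}}{2\vol(\Lambda)}\,.
\]
The first assignment is multiplicative by absolute convergence. Using \eqref{eq:poly}, we extend $w\mapsto\phi_w$ to an algebra homomorphism on $\ha_\CC$.

\begin{prop}\label{prop:law}
If $w\in\ha_\CC$ has weight $k$, then $\phi_w\in\cQ_k$, and
\[
\phi_w(\tau)=G(w),\qquad\phi_w^\flat(\tau)=G^\flat(w),\qquad\partial_2\phi_w=\phi_{\bar\delta w},\qquad\partial_j\phi_w=\phi_{\bar\partial_jw}\quad(j\text{ odd})\,.
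\]
\end{prop}

\begin{proof}
Let $w\in\hadm$ first. Property (F1) is clear. The first part of Theorem~\ref{thm:expansion} gives (F3), and it gives (F2) because the partial sums are holomorphic and locally uniformly bounded. Each function $\alpha\mapsto\ind_{S\subset P_\alpha}$ is a left continuous step function with at most two jumps per period, located at lattice directions. By the second part of the theorem, $\phi_w$ satisfies (F4) and has locally bounded variation, and the measure $d\phi_w$ is a sum of atoms at lattice directions. It also follows that $\phi_w^\flat(\tau)$ is the sum for the cone of arguments in $(0,\pi]$, which is $G^\flat(w)$.

The function $\phi_{z_2}$ is smooth in $\alpha$. At $(\Lambda_\tau,\arg(\xi_1\tau+\xi_2))$ it equals $G_2(\tau)-\pi i\,\xi_1/(\xi_1\tau+\xi_2)$, so it lies in $\cF_2$. By multiplicativity, $\phi_w\in\cF_k$ for every $w$ of weight $k$, and the first two formulas hold.

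It remains to compute $d\phi_w$. We have $d\phi_{z_2}=-\pi i\vol(\Lambda)^{-1}e^{-2i\alpha}d\alpha$. Writing $w$ as a polynomial in $z_2$ over $\hadm$, the product rule shows that the non-atomic part of $d\phi_w$ is
\[
\frac{2\pi i}{\vol(\Lambda)}\,\phi_{\bar\delta w}(\Lambda,\alpha)\,e^{-2i\alpha}\,d\alpha\,.
\]
By Lemma~\ref{lem:reflection} and \eqref{eq:transport}, the atom at a lattice direction $\alpha$ is $-\sum_jv_\alpha^{-j}\phi^\circ_{\bar\partial_jw}(\Lambda,\alpha)$. This is \eqref{eq:law}, and $\phi_w\in\cQ_k$ follows by induction on $k$.
\end{proof}

Formula \eqref{eq:S-law} is the case $\Lambda=\Lambda_\tau$, $\alpha=0$, $\beta=\arg\tau$ of \eqref{eq:law}.

\section{Consequences: the reciprocity law}\label{sec:reciprocity}

In this section, we prove Main Theorem~\ref{thm:A} by rotating the order through half a turn. Put $z_s=\tau\sin s+\cos s$ for $s\in\RR$, and let $\alpha_s$ be the continuous argument of $z_s$ with $\alpha_0=0$. Then $d\alpha_s=\Im(\tau)|z_s|^{-2}ds$, and hence
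\begin{equation}\label{eq:ds}
\frac{e^{-2i\alpha_s}\,d\alpha_s}{\vol(\Lambda_\tau)}=\frac{ds}{z_s^2}\,.
\end{equation}

\begin{lem}\label{lem:measure}
Let $\psi\in\cD_k$.
\begin{enumerate}[(i)]
\item The total variation of $\mu_\psi$ on a period is $\ll m(\Lambda)^{-k}$.
\item Replacing $\Lambda$ by $c\Lambda$ translates $\mu_\psi$ by $\arg c$ and multiplies it by $c^{-k}$. In particular, translation by $\pi$ multiplies $\mu_\psi$ by $(-1)^k$.
\item For $\Lambda=\Lambda_\tau$ and fixed $s\leq s'$, the mass $\mu_\psi([\alpha_s,\alpha_{s'}))$ is holomorphic in $\tau$.
\item For $\Lambda=\Lambda_\tau$, we have $\mu_\psi((0,\pi))\to0$ as $\Im\tau\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from (F3) and \eqref{eq:packing}, and (ii) from (F1). In (iii), the integral is holomorphic by \eqref{eq:ds}. The sum is over a set of vectors $c\tau+d$ whose index set does not depend on $\tau$, and it converges locally uniformly. For (iv), let $y=\Im\tau\geq1$, so that $m(\Lambda_\tau)=1$. The integral is $O(1/y)$, and the sum is $\ll\sum_{c\geq1}\sum_{d}|c\tau+d|^{-3}\ll y^{-2}$.
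\end{proof}

For $\psi\in\cD_k$ we define $\Pi(\psi)=0$ if $k$ is odd, and
\[
\Pi(\psi)(\Lambda)=\mu_\psi\bigl([\alpha,\alpha+\pi)\bigr)
\]
if $k$ is even. The latter does not depend on $\alpha$, by Lemma~\ref{lem:measure}(ii).

\begin{prop}\label{prop:Pi}
We have $\Pi(\cD_k)\subset S_k$ and $\Pi\circ\partial=0$.
\end{prop}

\begin{proof}
Let $k$ be even. By Lemma~\ref{lem:measure}(i)--(iii), $\Pi(\psi)$ is a modular form of weight $k$. By (iv), it differs from $-\sum_{j\ \mathrm{odd}}\psi_j^\circ(\tau)$ by a function which tends to zero at the cusp. For odd $j$ the weight of $\psi_j$ is odd, so $\psi_j(\Lambda,\pi)=-\psi_j(\Lambda,0)$. Therefore
\[
2\psi_j^\circ(\tau)=\psi_j^\flat(\Lambda_\tau,0)-\psi_j(\Lambda_\tau,\pi)=-\mu_{\partial\psi_j}\bigl((0,\pi)\bigr)\,,
\]
and this tends to zero by (iv) again. So $\Pi(\psi)$ is a cusp form. For $\phi\in\cQ_k$ we have $\Pi(\partial\phi)=\phi(\Lambda,\pi)-\phi(\Lambda,0)=0$ by (F1).
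\end{proof}

For $h=\sum c_nq^n$ and $f=\sum b_nq^n$, we put $L(h\times f,s)=\sum_{n\geq1}c_n\overline{b_n}\,n^{-s}$. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the Petersson product.

\begin{prop}\label{prop:unfold}
Let $k$ be even and $f\in S_k$.
\begin{enumerate}[(i)]
\item If $h$ is holomorphic on $\HH$, has period $1$ and satisfies $h(\tau)\ll m(\Lambda_\tau)^{3-k}$, then $L(h\times f,s)$ continues holomorphically to $\Re(s)>k-\frac32$.
\item If $\psi\in\cD_k$ and $\psi_2=0$, then (i) applies to $h=\sum_j\psi_j^\circ(\tau)$, and
\[
\langle\Pi(\psi),f\rangle=-\frac{(k-2)!}{(4\pi)^{k-1}}\,L(h\times f,k-1)\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\tau=x+iy$ and $m=m(\Lambda_\tau)$, so that $\min(1,y)\leq m\leq1$. In (i), it follows that $h$ is a power series in $q$ whose coefficients grow at most polynomially. For large $\Re(s)$ we thus have
\begin{equation}\label{eq:mellin}
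\frac{\Gamma(s)}{(4\pi)^s}\,L(h\times f,s)=\int_0^\infty\!\!\int_0^1h(\tau)\,\overline{f(\tau)}\,y^{s-1}\,dx\,dy\,.
\end{equation}
The point of the standard fundamental domain equivalent to $\tau$ has imaginary part $y/m^2$. Since $y^{k/2}|f|$ is invariant and decays exponentially at the cusp, we get $y^{k/2}|f(\tau)|\ll(m/\sqrt y)^{k-3}$. Hence $|h\bar f|\ll y^{3/2-k}$ on $\HH$. As $h\bar f$ also decays exponentially for $y\to\infty$, the integral in \eqref{eq:mellin} converges absolutely for $\Re(s)>k-\frac32$. This proves (i).

In (ii), the bound on $h$ follows from (F3) and $m\leq1$. By \eqref{eq:transport}, the atom of $\mu_\psi$ at $\arg(c\tau+d)$ is $-(c\tau+d)^{-k}h(\gamma_{c,d}\,\tau)$. So
\[
\Pi(\psi)=-\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}h|_k\gamma\,,
\]
where $\Gamma_\infty$ is the stabilizer of $\infty$. Unfolding the Petersson product gives minus the integral \eqref{eq:mellin} at $s=k-1$. The unfolding is justified because this integral converges absolutely.
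\end{proof}

Let $f=\sum b_nq^n\in S_k$ be a normalized eigenform. Comparing Euler factors gives the classical identity
\[
\sum_{n\geq1}\frac{\sigma_{a-1}(n)\,b_n}{n^s}=\frac{L(f,s)\,L(f,s-a+1)}{\zeta(2s-k-a+2)}\,.
\]
For odd $a$ with $3\leq a\leq k-3$ we obtain
\begin{equation}\label{eq:depth-one}
L(\hat g_a\times f,k-1)=\frac{(-2\pi i)^a}{(a-1)!}\cdot\frac{L(f,k-1)\,L(f,k-a)}{\zeta(k-a)}\,.
\end{equation}

\begin{proof}[Proof of Main Theorem~\ref{thm:A}]
Let $F=G(w)=\sum a_nq^n$ with $w\in\hadm$ of even weight $k$, and put $\psi=\partial\phi_w$. By Proposition~\ref{prop:law}, we have $\psi_2=0$ and
\[
\sum_j\psi_j^\circ(\tau)=F-F^\flat=2i\sum_n\Im(a_n)\,q^n\,.
\]
Since $\Pi(\psi)=0$, Proposition~\ref{prop:unfold} gives
\begin{equation}\label{eq:reciprocity}
L\bigl((F-F^\flat)\times f,\,k-1\bigr)=0\qquad(f\in S_k)\,.
\end{equation}
The space $S_k$ has a basis with real Fourier coefficients, so this proves (i).

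For (ii), take $F=G_a^4$ and $k=4a$. Then
\[
F-F^\flat=(\hat g_a+\zeta(a))^4-(\hat g_a-\zeta(a))^4=8\zeta(a)\,\hat g_a^3+8\zeta(a)^3\,\hat g_a\,.
\]
Proposition~\ref{prop:unfold}(i) applies to both terms, because $\hat g_a=\phi_{z_a}^\circ(\tau)\ll m(\Lambda_\tau)^{-a}$ and $3a\leq k-3$. By \eqref{eq:reciprocity},
\[
L(\hat g_a^3\times f,k-1)=-\zeta(a)^2\,L(\hat g_a\times f,k-1)\,.
\]
We have $\hat g_a=C\sum\sigma_{a-1}(n)q^n$ with $C=(-2\pi i)^a/(a-1)!$, and $C^2=-(2\pi)^{2a}/(a-1)!^2$. Inserting \eqref{eq:depth-one} and dividing by $C^3$ gives the claim.
\end{proof}

\begin{rem}
For $F=G_aG_{k-a}$ with $a$ odd, \eqref{eq:reciprocity} and \eqref{eq:depth-one} give back the functional equation relating $L(f,a)$ and $L(f,k-a)$. For double Eisenstein series they give linear relations among the critical values of $f$ at odd integers. So \eqref{eq:reciprocity} extends period relations to arbitrary depth.
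\end{rem}

\section{The solutions of the transformation law and the \texorpdfstring{$\sltwo$}{sl2}-structure}\label{sec:solutions}

In this section, we prove Main Theorem~\ref{thm:B}. We begin with the converse of Proposition~\ref{prop:Pi}. The construction in even weight adapts Eichler's generalized Poincar\'e series (see \cite{Kn}).

\begin{prop}\label{prop:integrate}
If $\psi\in\cD_k$ and $\Pi(\psi)=0$, then $\psi=\partial\phi$ for some $\phi\in\cQ_k$.
\end{prop}

\begin{proof}
A function satisfying \eqref{eq:law} has property (F4) automatically. If $k$ is odd, we take $\phi(\Lambda,\alpha)=-\frac12\mu_\psi([\alpha,\alpha+\pi))$. It satisfies (F1)--(F3) by Lemma~\ref{lem:measure}, and it satisfies \eqref{eq:law} because translation by $\pi$ changes the sign of $\mu_\psi$.

Now let $k$ be even. The measure $\mu_\psi$ has period $\pi$ and mass zero on a period. So $c(\alpha,\beta)=\mu_\psi([\alpha,\beta))$ defines a function on $(\RR/\pi\ZZ)^2$ with
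\[
c(\alpha,\beta)+c(\beta,\beta')=c(\alpha,\beta'),\qquad c(\alpha,\beta)\ll m(\Lambda)^{-k}\,.
\]
For $l=4,6$ put
\[
E_l(\Lambda)=\frac12\sum_{v\ \mathrm{primitive}}v^{-l},\qquad\Phi_l(\Lambda,\alpha)=\frac12\sum_{v\ \mathrm{primitive}}v^{-l}\,c(\arg v,\alpha)\,.
\]
Then $\Phi_l(\Lambda,\beta)-\Phi_l(\Lambda,\alpha)=E_l(\Lambda)\,c(\alpha,\beta)$, and $\Phi_l\in\cF_{k+l}$ by Lemma~\ref{lem:measure}. Hence $E_6\Phi_4-E_4\Phi_6$ does not depend on $\alpha$ and lies in $M_{k+10}$. Since $E_4$ and $E_6$ generate the ring of modular forms, it equals $E_6h_4-E_4h_6$ for some $h_l\in M_{k+l}$.

The forms $E_4$ and $E_6$ have no common zero, so
\[
\phi=\frac{\Phi_4-h_4}{E_4}=\frac{\Phi_6-h_6}{E_6}
\]
is defined everywhere and satisfies (F1), (F2) and \eqref{eq:law}. On the standard fundamental domain, $m(\Lambda_\tau)=1$ and $\max(|E_4|,|E_6|)$ is bounded away from zero. This gives (F3).
\end{proof}

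\begin{prop}\label{prop:onto}
The map $\Pi$ sends $\bigoplus_{j\ \mathrm{odd}}\mes_{k-j}^\CC\subset\cD_k$ onto $S_k$.
\end{prop}

\begin{proof}
We may assume that $k\geq12$ is even. For odd $j$ with $3\leq j\leq k-3$, let $\psi^{(j)}$ be the family whose only nonzero entry is $G_{k-j}$, in position $j$. Let $f_1,\dots,f_d$ be the normalized eigenforms in $S_k$, and suppose that $\sum_i\overline{x_i}f_i$ is orthogonal to every $\Pi(\psi^{(j)})$. By Proposition~\ref{prop:unfold} and \eqref{eq:depth-one}, the cusp form
\[
f=\sum_ix_i\,L(f_i,k-1)\,f_i
\]
satisfies $L(f,j)=0$ for all these $j$. Its even period polynomial is therefore a multiple of $X^{k-2}-1$. By the Eichler--Shimura theorem \cite[Section~1.1]{KZ}, the even period map on $S_k$ is injective modulo this polynomial. So $f=0$. The values $L(f_i,k-1)$ are given by absolutely convergent Euler products and do not vanish. Hence all $x_i$ are zero.
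\end{proof}

\begin{lem}\label{lem:product}
We have $\cQ_k\cQ_l\subset\cQ_{k+l}$, and $\partial_2$ is a derivation.
\end{lem}

\begin{proof}
Let $\mathcal{A}_n$ be the span of the functions $\phi^\circ(\tau)$ with $\phi$ in $\cQ_n,\cQ_{n-2},\cQ_{n-4},\dots$, and put $\phi^-=\frac12(\phi-\phi^\flat)$. By \eqref{eq:transport}, the condition which \eqref{eq:law} imposes on the atoms at lattice directions is $\phi^-(\tau)\in\mathcal{A}_{k-3}$.

We prove $\cQ_k\cQ_l\subset\cQ_{k+l}$ and $\mathcal{A}_k\mathcal{A}_l\subset\mathcal{A}_{k+l}$ together, by induction on $k+l$. Let $\phi\in\cQ_k$ and $\chi\in\cQ_l$. By the product rule, the non-atomic part of $d(\phi\chi)$ is the first term of \eqref{eq:measure} for
\[
\psi_2=(\partial_2\phi)\chi+\phi\,(\partial_2\chi)\in\cQ_{k+l-2}\,.
\]
The atoms lie at lattice directions, and $(\phi\chi)^-=\phi^-\chi^\circ+\phi^\circ\chi^-$ lies in $\mathcal{A}_{k+l-3}$. So $\phi\chi\in\cQ_{k+l}$. Finally, $\phi^\circ\chi^\circ=(\phi\chi)^\circ-\phi^-\chi^-$ lies in $\mathcal{A}_{k+l}$, which completes the induction.
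\end{proof}

\begin{lem}\label{lem:derivative}
We have $D\cQ_k\subset\cQ_{k+2}$. Moreover, $[\partial_2,D]=W$ and $[\partial_j,D]=0$ for odd $j$.
\end{lem}

\begin{proof}
Let $\phi\in\cF_k$. For a nonzero real row vector $\xi$, put $z=\xi_1\tau+\xi_2$ and $H_\xi(\tau)=z^k\phi(\Lambda_\tau,\arg z)$. Property (F1) amounts to $H_\xi(\gamma\tau)=H_{\xi\gamma}(\tau)$ for $\gamma\in\Gamma$. The functions $z^2H_\xi'$ satisfy the same rule. Hence
\[
(D\phi)(\Lambda_\tau,\arg z)=2\pi i\,z^{-k}H'_\xi(\tau)=2\pi i\Bigl(\frac{d}{d\tau}+\frac{k\xi_1}{z}\Bigr)\phi(\Lambda_\tau,\arg z)
\]
defines a function with properties (F1) and (F2) in weight $k+2$. Cauchy's estimate on the fundamental domain and the bound $|\xi_1/z|\leq1/\Im\tau$ give (F3), and Vitali's theorem gives (F4). For $\xi=(0,1)$ we recover the operator $2\pi i\frac{d}{d\tau}$.

Now let $\phi\in\cQ_k$ and $\psi=\partial\phi$, and take $\xi=(\sin s,\cos s)$. In the variable $s$, the measure $d\phi$ has density $2\pi i\,\psi_2z_s^{-2}$ by \eqref{eq:ds}, and it has atoms $-\sum_j\psi_j^\circ v^{-j}$ with $v$ a positive multiple of $z_s$. By locally uniform convergence, we may differentiate \eqref{eq:law} termwise with respect to $\tau$. We have
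\[
\Bigl(\frac{d}{d\tau}+\frac{k\xi_1}{z}\Bigr)\bigl(z^{-j}\psi_j\bigr)=z^{-j}\Bigl(\frac{d}{d\tau}+\frac{(k-j)\xi_1}{z}\Bigr)\psi_j\,,\qquad\frac{d}{ds}\,\frac{\sin s}{z_s}=\frac1{z_s^2}\,.
\]
It follows that $D\phi$ satisfies \eqref{eq:law} for the family $(D\psi_2+k\phi,\,D\psi_3,\,D\psi_5,\dots)$. By induction on $k$, this family lies in $\cD_{k+2}$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{thm:B}]
The sum of the $\cQ_k$ is direct by Lemma~\ref{lem:independent}. By Lemmas~\ref{lem:product} and~\ref{lem:derivative}, it is an $\sltwo$-algebra for the derivations $W$, $D$ and $\delta=\partial_2$. By Proposition~\ref{prop:law}, it contains $\mes^\CC$, and $\partial_2$ extends the operator $\delta$ of \cite{BKa}. This proves (i).

The kernel of $\partial$ consists of the functions which do not depend on $\alpha$, so it is $M_k$. Exactness at the other two places is given by Propositions~\ref{prop:Pi}, \ref{prop:integrate} and~\ref{prop:onto}. Taking dimensions, we get
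\[
\Bigl(1-X^2-\frac{X^3}{1-X^2}\Bigr)\sum_{k\geq0}\dim\cQ_k\,X^k=\sum_{k\geq0}(\dim M_k-\dim S_k)X^k=\frac{1-X^{12}}{(1-X^4)(1-X^6)}\,.
\]
This proves (ii).

For (iii), let $o_k$ be the coefficients on the right of \eqref{eq:okounkov}. Then
\[
\begin{array}{c|ccccccccccccccc}
k&0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\\hline
\dim\cQ_k&1&0&1&1&2&3&4&7&9&15&21&32&48&70&107\\
o_k&1&0&1&1&2&3&4&7&9&15&21&32&47&70&104
\end{array}
\]
By \cite[Main Theorem~B]{BKa}, the spaces $\mes_k^\CC$, $\mes_k$ and $\operatorname{gr}_k^W\mathsf{qMZV}$ have the same dimension. We now use the two computations mentioned in the introduction. First, the relations proved in \cite{BKM} have rank $42$ on the $89$ indices of weight $12$, so $\dim\mes_{12}\leq47$. Second, the lower bounds in \cite[Table~1]{BK} agree with \eqref{eq:okounkov}, so $\sum_{k\leq13}\dim\mes_k\geq\sum_{k\leq13}o_k$. Together with $\mes_k^\CC\subset\cQ_k$, these give $\dim\mes_k=o_k$ for $k\leq13$. This settles the weights $k\leq13$.

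Suppose that $\chi\in\cQ_l\setminus\mes_l^\CC$ and $j\in\{2,3\}$. Consider the family in $\cD_{l+j}$ whose only nonzero entry is $\chi$, in position $j$. By Proposition~\ref{prop:onto}, we can add a family of multiple Eisenstein series to it so that the sum lies in the kernel of $\Pi$. Hence there is a $\phi\in\cQ_{l+j}$ with $\partial_j\phi\in\chi+\mes_l^\CC$. Since $\partial_j$ preserves $\mes^\CC$, the function $\phi$ is not in $\mes_{l+j}^\CC$. Starting from $l=12$, this reaches every weight $k\geq14$.
\end{proof}

In weight $12$, the same dimension count shows how strong the reciprocity law is. For $F\in\mes_l$ we write $F^\circ=\frac12(F+F^\flat)$.

\begin{cor}
Let $K$ be the field generated by the multiple zeta values. As $F$ runs through the multiple Eisenstein series of weights $3$, $5$, $7$ and $9$, the numbers $L(F^\circ\times\Delta,11)$ span a $K$-vector space of dimension at most two.
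\end{cor}

\begin{proof}
By Main Theorem~\ref{thm:B}(iii), the space $\cD_{12}$ equals $\bigoplus_{j\in J}\mes^\CC_{12-j}$ and has dimension $47$. The space $\mes_{12}^\CC$ has dimension $47$ and contains $M_{12}$, so $\partial(\mes_{12}^\CC)$ has codimension two in $\cD_{12}$. It is defined over $K$ by Lemma~\ref{lem:reflection}, and the linear form $\psi\mapsto\langle\Pi(\psi),\Delta\rangle$ vanishes on it. The claim now follows from Proposition~\ref{prop:unfold}(ii).
\end{proof}

\section{Proof of the main expansion}\label{sec:proof}

In this section, we prove Theorem~\ref{thm:expansion}, independently of Sections~\ref{sec:reciprocity} and~\ref{sec:solutions}. The grouping of the entries $2$ into blocks and the identity in Lemma~\ref{lem:blocks}(iii) are taken from \cite[Section~6]{BKa}, where they are used for a particular family of orders.

By scaling we may assume that $m(\Lambda)=1$. Then a rectangle with sides $R,T\geq1$ contains $O(RT)$ lattice points, and so does an annulus of width $R$ and radius $T\geq R$. Put $\ell(\mu)=1+\log(1+|\mu|)$. For $j\geq1$, put $f_j(\lambda)=\lambda^{-2j}$ if $\lambda\neq0$ and $f_j(0)=0$.

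\begin{lem}\label{lem:blocks}
Let $P$ be a half-plane cone with order $\succ$, and let $\mu,\mu'\in\Lambda$.
\begin{enumerate}[(i)]
\item $\sum_{\mu\succ\lambda\succ\mu'}|f_j(\lambda)|\ll\ell(\mu)\ell(\mu')$.
\item $\sum_{\nu\in\Lambda}|f_j(\mu-\nu)-f_j(\mu'-\nu)|\ll_j\ell(\mu)\ell(\mu')$.
\item If $\mu\succ\mu'$, then
\[
\sum_{\mu\succ\lambda\succ\mu'}f_j(\lambda)=-f_j(\mu')+\sum_{0\neq\nu\in\Lambda}\ind_{\nu\in P}\,\bigl(f_j(\mu-\nu)-f_j(\mu'-\nu)\bigr)\,.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $R=1+|\mu|+|\mu'|$, so that $1+\log R\leq\ell(\mu)\ell(\mu')$. Notice that $|f_j|\leq|f_1|$ on $\Lambda$.

(i) The points $\lambda$ lie within distance $R$ of the boundary line of $P$. Those with $|\lambda|\leq R$ contribute $O(1+\log R)$. For $i\geq0$, there are $O(2^iR^2)$ of them with $2^iR<|\lambda|\leq2^{i+1}R$, and these contribute $O(2^{-i})$.

(ii) For $|\nu|\leq2R$ we bound the two terms separately, which gives $O(1+\log R)$. For $|\nu|>2R$ the difference is $\ll_jR\,|\nu|^{-3}$, and these terms add up to $O_j(1)$.

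(iii) Restrict the sum on the right to $|\nu|\leq T$. It becomes
\[
\sum_{\lambda\prec\mu,\ |\lambda-\mu|\leq T}f_j(\lambda)\ -\sum_{\lambda\prec\mu',\ |\lambda-\mu'|\leq T}f_j(\lambda)\,.
\]
For $T\geq2R$, replacing both discs by $|\lambda|\leq T$ changes $O(RT)$ terms, each of size $O(T^{-2})$. By (i), the limit as $T\to\infty$ is therefore $\sum_{\mu\succ\lambda\succeq\mu'}f_j(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:expansion}]
The empty word is trivial. Otherwise write $w=z_{a_1}z_2^{b_1}\cdots z_{a_t}z_2^{b_t}$ with $a_i\geq3$ and $b_i\geq0$. Let $\mu_i$ be the summation variable belonging to the letter $z_{a_i}$, and put $\mu_{t+1}=0$. By Lemma~\ref{lem:blocks}(i), the sum of the absolute values of the terms of $G(w;\Lambda,P)$ is
\begin{equation}\label{eq:majorant}
\ll_w\sum_{\mu_1,\dots,\mu_t\neq0}\ \prod_{i=1}^t\frac{\bigl(\ell(\mu_i)\ell(\mu_{i+1})\bigr)^{b_i}}{|\mu_i|^{3}}\ \ll_w1\,.
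\end{equation}
This is the first assertion.

The sum over the $i$-th block of letters $z_2$ is the elementary symmetric function of degree $b_i$ in the numbers $\lambda^{-2}$ with $\mu_i\succ\lambda\succ\mu_{i+1}$. By Newton's identities, it is a polynomial $N_{b_i}$ of degree $b_i$ in their power sums. Let $p_{i,j}$ be the right-hand side of Lemma~\ref{lem:blocks}(iii) for $(\mu,\mu')=(\mu_i,\mu_{i+1})$; this is defined for all pairs. Then
\[
G(w;\Lambda,P)=\sum_{\substack{\mu_1,\dots,\mu_t\neq0\\ \mu_i\neq\mu_{i+1}}}\ \prod_{i=1}^t\frac{\ind_{\mu_i-\mu_{i+1}\in P}}{\mu_i^{a_i}}\;N_{b_i}(p_{i,1},\dots,p_{i,b_i})\,.
\]
Now multiply out all the sums over $\nu$. Each resulting term is a coefficient independent of $P$ times a finite product of factors $\ind_{\nu\in P}$, and such a product equals $\ind_{S\subset P}$ for a finite set $S\subset\Lambda\setminus\{0\}$. By Lemma~\ref{lem:blocks}(ii), the sum of the absolute values of the coefficients is again bounded as in \eqref{eq:majorant}. Collecting the terms with the same $S$ gives the numbers $c_S(\Lambda)$.
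\end{proof}

\begin{thebibliography}{BKM}

\bibitem[BB]{BB} H. Bachmann and A. Burmester, \textit{A coproduct for multiple Eisenstein series}, preprint, arXiv:2612.10662, 2026.

\bibitem[BKa]{BKa} H. Bachmann and H. Kanno, \textit{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, preprint, arXiv:2609.03777, 2026.

\bibitem[BKM]{BKM} H. Bachmann, H. Kanno and T. Maesaka, \textit{Relations and derivatives of multiple Eisenstein series}, preprint, arXiv:2602.08176, 2026.

\bibitem[BK]{BK} H. Bachmann and U. K\"uhn, \textit{A short note on a conjecture of Okounkov about a $q$-analogue of multiple zeta values}, preprint, arXiv:1407.6796, 2014.

\bibitem[BT]{BT} H. Bachmann and K. Tasaka, \textit{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.

\bibitem[BC]{BC} S. Bettin and J. B. Conrey, \textit{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.

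\bibitem[FKR]{FKR} K. Fedosova, K. Klinger-Logan and D. Radchenko, \textit{Convolution identities for divisor sums and modular forms}, Proc. Natl. Acad. Sci. USA \textbf{121} (2024).

\bibitem[GKZ]{GKZ} H. Gangl, M. Kaneko and D. Zagier, \textit{Double zeta values and modular forms}, in \textit{Automorphic forms and zeta functions}, World Scientific, 2006, 71--106.

\bibitem[Ki]{Ki} K. Kina, \textit{On the space defined by the modular transformation law for multiple Eisenstein series}, preprint, arXiv:2611.02331, 2026.

\bibitem[Kn]{Kn} M. I. Knopp, \textit{Some new results on the Eichler cohomology of automorphic forms}, Bull. Amer. Math. Soc. \textbf{80} (1974), 607--632.

\bibitem[KZ]{KZ} W. Kohnen and D. Zagier, \textit{Modular forms with rational periods}, in \textit{Modular forms (Durham, 1983)}, Ellis Horwood, Chichester, 1984, 197--249.

\bibitem[LZ]{LZ} J. Lewis and D. Zagier, \textit{Period functions for Maass wave forms. I}, Ann. of Math. (2) \textbf{153} (2001), 191--258.

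\bibitem[O]{O} A. Okounkov, \textit{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014), 138--144.

\bibitem[Yu]{Yu} J. Yu, \textit{Modularity criteria for multiple Eisenstein series}, preprint, arXiv:2610.21291, 2026.

\end{thebibliography}
\end{document}
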